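\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\lcp}{\mathit{lcp}}
\newcommand{\lcs}{\mathit{lcs}}
\newcommand{\val}{\mathit{val}}
\newcommand{\st}{\mathit{st}}
\newcommand{\en}{\mathit{en}}
\newcommand{\head}{\mathit{head}}
\newcommand{\tail}{\mathit{tail}}
\newcommand{\xRun}{\mathit{Run}^{\xi}}
\newcommand{\xPals}{g\mathit{Pals}^{\xi}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Detecting runs on grammar-compressed strings in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let a string of length $N$ be given as a straight-line program (SLP) of size $n$ and height $h$.
I et al.\ compute a compact representation of its runs in $O(n^3h)$ time and $O(n^2)$ space, and later data structures reduce the time of their method to $O(n\log^2N)$.
We compute a representation of the same form deterministically in $O(n\log(N/n))$ time and $O(n)$ working space.
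This is worst-case optimal: throughout the range $\log N\le n\le N$, the representation can require $\Omega(n\log(N/n))$ words.
We also compute all maximal palindromes with a gap of length $g$ in $O(n(g+\log N))$ time.
The main tool is a deterministic parsing into overlapping pieces, in which every run can be read off from a small part of a single level.
\end{abstract}

\section{Introduction}

Runs, or maximal repetitions, describe all the squares and higher powers in a string, and they can be found in time linear in its length~\cite{KK99}.
For a highly repetitive string even this may be too slow, and one would like a running time close to the compressed size.

We study the problem for a string $s$ of length $N$ given as a straight-line program (SLP) of size $n$ and height $h$.
We use a word RAM with words of $\Omega(\log N)$ bits, and characters are integers of $O(\log N)$ bits.
Space is measured in words, and working space excludes the write-only output.
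Throughout, $\log x$ means $\max\{1,\log_2x\}$.

Bannai et al.~\cite{BGIILL12} gave an algorithm for testing whether $s$ is square-free, Khvorost~\cite{Khv12} one for computing its squares, and Matsubara et al.~\cite{MIISNH09} one for its maximal palindromes.
I et al.~\cite{I15} computed an $O(n\log N)$-size representation of all runs in $O(n^3h)$ time, and a representation of all $g$-gapped palindromes in $O(n^3h+gnh\log N)$ time, both in $O(n^2)$ working space.
For runs, their method makes $O(n\log N)$ longest common extension (LCE) and internal pattern matching queries.
These queries have since become faster~\cite{NIIBT16,I17,DK24}.
With the structure of I~\cite{I17} and the query algorithm of Duyster and Kociumaka~\cite{DK24}, each takes $O(\log N)$ time.
This gives $O(n\log^2N)$ time for runs and $O(n\log^2N+gn\log N)$ time for gapped palindromes.
The working space is $O(n+z\log(N/z))$, where $z$ is the size of the LZ77 factorization.
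These are the best bounds that we know to follow from earlier work.

Our results are:
\begin{enumerate}
\item a deterministic algorithm that computes all runs, in the format of~\cite{I15}, in $O(n\log(N/n))$ time and $O(n)$ working space (Theorem~\ref{thm:runs});
\item a matching $\Omega(n\log(N/n))$ lower bound on the size of this output, for all $\log N\le n\le N$ (Theorem~\ref{thm:lower});
\item a deterministic algorithm that computes all maximal $g$-gapped palindromes in $O(n(g+\log N))$ time and $O(n(g+1))$ working space (Theorem~\ref{thm:pals}).
\end{enumerate}
Result~1 also lets us count runs and test square-freeness within the same bounds.

We build on several known ideas.
Parsing a string alternately at blocks of equal letters and at local minima of a random order goes back to Mehlhorn et al.~\cite{MSU97}, and was developed for compressed indexing by Christiansen et al.~\cite{CEKNP21}.
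Parsings were computed level by level on an SLP in~\cite{Jez15,NIIBT16,I17}.
Our equation~\eqref{eq:split} has a counterpart in~\cite{NIIBT16}, and decompressing a level once its length drops to $n$ follows~\cite{I17}.
Naming overlapping pieces in lexicographic order is familiar from suffix sorting~\cite{NZC11}.
The arithmetic families of runs appear in~\cite{Khv12,I15} and, as \emph{pyramids}, in~\cite{CMRRWZ25}.

Two ingredients are specific to this paper.
First, we assign to each run one level at which its exact endpoints follow from two constant-time queries, so general LCE queries are never needed.
Second, we replace the random order by one computed deterministically in linear time (Section~\ref{sec:order}).
This avoids the $\log^*$ factor of the deterministic parsings in~\cite{MSU97,NIIBT16}.

\section{Preliminaries}

\subsection{Strings}

We write $s[b..e]$ for the substring of $s$ at positions $b,\dots,e$, and call the interval $[b,e]$ a \emph{fragment}.
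The reverse of $u$ is $u^R$.
The lengths of the longest common prefix and suffix of $u$ and $v$ are $\lcp(u,v)$ and $\lcs(u,v)$.
The \emph{cut} $\alpha$ lies between positions $\alpha$ and $\alpha+1$.
The fragment $[b,e]$ \emph{crosses} it if $b\le\alpha<e$, and \emph{touches} it if $b-1\le\alpha\le e$.

A string $u$ has \emph{period} $p\ge1$ if $u[i]=u[i+p]$ whenever both are defined.
It is \emph{primitive} if it is not $v^j$ for an integer $j\ge2$.
A \emph{run} of $s$ is a triple $\tup{b,e,p}$ such that $p$ is the smallest period of $s[b..e]$, $e-b+1\ge2p$, and the period extends to neither side.

\begin{lemma}[\cite{FW65}]\label{lem:fw}
A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
Consequently, two different runs with periods $p$ and $q$ share fewer than $p+q$ positions.
\end{lemma}

A \emph{maximal pair} consists of two different occurrences of a nonempty string, its \emph{copies}, that are preceded by different characters and followed by different characters.
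A \emph{maximal $g$-gapped palindrome} is a pair $\tup{b,e}$ with $s[b..e]=vwv^R$, $|v|\ge1$, $|w|=g$ and $s[b-1]\ne s[e+1]$.
Its \emph{arms} are the fragments occupied by $v$ and $v^R$.

A \emph{block} of a word $U$ is a maximal factor consisting of copies of one letter.
The \emph{size} $\|U\|$ is the number of blocks.
Words are stored as lists of blocks.

\subsection{Straight-line programs}

An SLP of size $n$ has variables $X_1,\dots,X_n$.
Each $X_i$ has one rule, whose right side is a character or a pair of variables of smaller index.
The string derived from $X$ is $\val(X)$, and $s=\val(X_n)$.
We assume that every variable occurs in the derivation tree, so $n=O(N)$.
As in~\cite{I15}, we add four variables so that $s$ begins and ends with \emph{sentinels}, two characters that occur only once.
A run $\tup{b,e,p}$ can then be identified with the maximal pair with copies $[b,e-p]$ and $[b+p,e]$.

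The \emph{boundary} of a binary node of the derivation tree is the cut between its children.
For each rule $X\to YZ$ we \emph{select} the leftmost node labeled $X$, and denote its boundary by $\beta_X$.
The parent of a selected node is selected, which is the only property of this choice that we use.
The selected nodes and their positions are found in order by an $O(n)$-time traversal.

\begin{lemma}[\cite{GKPS05}, see also~\cite{LMR18}]\label{lem:read}
An SLP can be preprocessed in linear time so that the first or last $\ell$ characters of $\val(X)$, for any variable $X$, can be read in $O(\ell)$ time.
\end{lemma}

We also use radix sorting of words in time linear in their total length and the alphabet size~\cite{AHU74}, and constant-time range minimum queries after linear preprocessing~\cite{BF00}.

\section{Finding runs}

We compute the output defined in~\cite{I15}.
For a rule $X\to YZ$, let $\xRun(X)$ be the set of runs $\tup{b,e,p}$ of $\val(X)$ with
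\[ 1\le b-1\le|\val(Y)|\le e<|\val(X)|. \]
Each run of $s$ arises from such a set at exactly one node of the derivation tree, the lowest common ancestor of leaves $b-1$ and $e+1$.
A \emph{quintuplet} $\tup{b,e,p,c,t}$, with $c,t\ge1$, stands for the runs $\tup{b-cj,e+cj,p+cj}$, $0\le j<t$.
A \emph{compact representation} of the runs is a partition of every $\xRun(X)$ into quintuplets.

Sections~\ref{sec:tilings}--\ref{sec:basic} develop a linear-time algorithm for uncompressed strings that works in levels.
Sections~\ref{sec:order} and~\ref{sec:improved} carry out a level on the SLP in $O(n)$ amortized time.

\subsection{Tilings}\label{sec:tilings}

A \emph{tiling} of $s$ is a sequence of fragments $[\st(i),\en(i)]$, $1\le i\le m$, called \emph{tiles}, with the following properties.
Here $T[i]=s[\st(i)..\en(i)]$.
\begin{description}
\item[(T1)] Both $\st$ and $\en$ are strictly increasing, $\st(1)=1$, $\en(m)=N$, and $\st(i+1)\le\en(i)+1$.
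\item[(T2)] Every occurrence in $s$ of any of the strings $T[i]$ is a tile.
\item[(T3)] The \emph{forward step} $\st(i+1)-\st(i)$ and the \emph{backward step} $\en(i)-\en(i-1)$, where defined, depend only on $T[i]$.
\end{description}
We regard $T$ as a word of length $m$ whose \emph{letters} are strings.
The letters $T[1]$ and $T[m]$ contain sentinels, so they occur once.
We shall use three consequences of the definition.
\begin{itemize}
\item By (T1) and (T2), no letter is a proper prefix or suffix of another.
\item The tiles inside an occurrence of a string $w$ are consecutive. By (T2), their letters and relative positions are the same in every occurrence.
\item The \emph{span} $[\st(i),\en(j)]$ of an index interval $[i,j]$ contains exactly the tiles $i,\dots,j$. By (T3) and the previous item, two spans are equal as strings if and only if their intervals spell the same word.
\end{itemize}

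We define tilings of \emph{levels} $k=0,1,\dots$, with words $T_k$.
The word spelled by the level-$k$ tiles inside an occurrence of $w$ is denoted by $W_k(w)$.
The tiles of level $0$ are the single positions.
Let $T=T_k$ have length $m$.
If $m\le2$ we stop.
Otherwise we call certain index intervals \emph{markers}.
\begin{itemize}
\item For even $k$, the markers are the intervals $[i,i+1]$ with $T[i]\ne T[i+1]$.
\item For odd $k$, we choose a total order $\prec$ on the letters, which need not be lexicographic. A \emph{valley} is an interval $[i-1,i+1]$ with $T[i-1]\succ T[i]\prec T[i+1]$. The markers are $[1,1]$, $[m,m]$ and the valleys inside $[2,m-1]$.
\end{itemize}
No marker contains another, and whether an interval is a marker depends only on the word it spells.
A \emph{link} is an interval from the first index of a marker to the last index of the next marker.
The tiles of level $k+1$ are the spans of the links.
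Thus $W_{k+1}(w)$ is empty if and only if $W_k(w)$ contains at most one marker.

\begin{lemma}\label{lem:levels}
For any choice of the orders and every level $k$:
\begin{enumerate}
\item the level is a tiling, and adjacent letters of $T_k$ differ if $k$ is odd;
\item $|W_k(w)|\le|w|/2^{\lfloor k/2\rfloor}$ for every substring $w$ of $s$;
\item every cut is crossed by at most $8$ tiles.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction.
The links cover $[1,m]$, consecutive links overlap, and both of their ends strictly increase. This gives (T1).
An interval is a link exactly when it starts with a marker, ends with another, and contains no third.
This property and the places of the two markers depend only on the word spelled, which gives (T2) and (T3).
At an even level a link spells $a'a^da''$ with $a'\ne a\ne a''$.
The next link starts with $a$, so it spells a different word.

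(2) A word has no more links than letters.
At an odd level the centers of the markers are at least two apart, so it has at most half as many.

(3) Fix a cut, and suppose that at level $k$ the tiles $1,\dots,i$ lie to its left and the next $c_k$ tiles cross it.
Call a marker \emph{mixed} unless its tiles all lie to the left of the cut or all lie to the right.
Then $c_{k+1}$ is at most one more than the number of mixed markers.
For even $k$, mixed markers start in $[i,i+c_k]$, so $c_{k+1}\le c_k+2$.
For odd $k$, their centers lie in $[i,i+c_k+1]$, so $c_{k+1}\le\lceil c_k/2\rceil+2$.
Since $c_0=0$, we get $c_k\le6$ for even $k$ and $c_k\le8$ for odd $k$.
\qed
\end{proof}

\subsection{Longest common extension}

We need common extensions only between letters of one level.
The \emph{dictionary} of a level numbers its letters in lexicographic order.
It stores for each letter its length, its two steps and the rank of its reverse.
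It also stores the $\lcp$ values of neighbors in the first order and the $\lcs$ values of neighbors in the second, with range minimum structures.
It therefore returns $\lcp(a,a')$ and $\lcs(a,a')$, measured in characters, in constant time.

\begin{lemma}\label{lem:dict}
Suppose we have the dictionary of level $k$ and a list, of total size $L$, of all words spelled by links of $T_k$, possibly with repetitions.
For even $k$, suppose we also have the ranks of the exponents $d$ in these words $a'a^da''$.
Then the dictionary of level $k+1$, and the new letter of every list entry, can be computed in $O(L)$ time.
\end{lemma}

\begin{proof}
Of two different link words, neither is a prefix of the other.
Let $a$ and $a'$ be their first differing letters.
These start at the same offset $o$ in the two spans, namely the sum of the preceding forward steps, and neither is a prefix of the other.
Hence the spans compare as $a$ and $a'$ do, and their $\lcp$ is $o+\lcp(a,a')$.
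It thus suffices to sort the link words and scan neighboring ones.

Every letter occurs in a link, so there are at most $L$ letters.
For odd $k$ the words have total length $L$, and we radix sort them.
For even $k$ we give $a'a^da''$ the key $(a',a,0,d,a'')$ if $a''<a$, and $(a',a,1,-d,a'')$ otherwise.
The keys are ordered as the words are, and we radix sort them with $d$ replaced by its rank.
Reverses are treated symmetrically.
The new lengths and steps are sums of old ones, computed in constant time per block.
\qed
\end{proof}

\subsection{Basic algorithm}\label{sec:basic}

The \emph{level} of a maximal pair with string $u$ is the largest $k$ for which $W_k(u)$ is nonempty.
It is not the last level, since $u$ contains no sentinel.
A \emph{match} of level $k$ is a maximal pair in the word $T=T_k$ whose copies contain at most one marker each.
We write it as $(x,y,\ell)$, where the copies are $[x,x+\ell-1]$ and $[y,y+\ell-1]$ with $x<y$.

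\begin{lemma}\label{lem:pairs}
Taking the tiles inside the two copies is a bijection from the maximal pairs of level $k$ to the matches of level $k$.
The match $(x,y,\ell)$ corresponds to the copies $[b,e-p]$ and $[b+p,e]$, where
\begin{equation}\label{eq:lift}
\begin{aligned}
p&=\st(y)-\st(x),\\
b&=\en(x-1)-\lcs(T[x-1],T[y-1])+1,\\
e&=\st(y+\ell)+\lcp(T[x+\ell],T[y+\ell])-1.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal pair of level $k$ with copies $[b,e-p]$ and $[b+p,e]$.
The tiles inside them form intervals $[x,x+\ell-1]$ and $[y,y+\ell-1]$ that avoid the first and last tile.
They spell the same word, which has at most one marker.
By (T1), tile $x+\ell$ contains position $e-p+1$.
By (T3), $\st(y+\ell)=\st(x+\ell)+p$.
So $T[x+\ell]=T[y+\ell]$ would give $s[e-p+1]=s[e+1]$, against maximality.
Symmetrically $T[x-1]\ne T[y-1]$, and we have a match.
The map is injective, since two aligned tiles extend to only one maximal pair.

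Conversely, take a match and define $p,b,e$ by~\eqref{eq:lift}.
The spans of its copies are equal strings at distance $p$.
Tiles $x+\ell$ and $y+\ell$ start at distance $p$, leave no gap after these spans, and are not prefixes of one another.
So the first mismatch to the right lies inside these two tiles, at positions $e-p+1$ and $e+1$.
Symmetrically, the first mismatch to the left lies inside tiles $x-1$ and $y-1$, at positions $b-1$ and $b+p-1$.
We obtain a maximal pair whose copies contain exactly the tiles of the match.
Its level is $k$ because these include at most one marker.
\qed
\end{proof}

\begin{lemma}\label{lem:run}
The triple $\tup{b,e,p}$ in~\eqref{eq:lift} is a run if and only if $e-b+1\ge2p$ and the word $T[x..y-1]$ is primitive.
In that case $y-(x+\ell)\le8$, and $T[x..y+\ell-1]$ contains at most $12$ markers.
\end{lemma}

\begin{proof}
Assume $e-b+1\ge2p$. We have to decide whether $p$ is the smallest period.
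The string $s[\st(x)..\st(y)-1]$ is obtained from $T[x..y-1]$ by truncating each letter to its forward step.
If the word is a proper power, then so is the string, and $p$ is not smallest.
Conversely, let the smallest period be $q<p$.
By Lemma~\ref{lem:fw}, $q$ divides $p$.
The string $T[x]$ occurs at $\st(x)+jq$ for $0\le j\le p/q$, and by (T2) these occurrences are tiles $x=x_0<\dots<x_{p/q}=y$.
The spans of the intervals $[x_j,x_{j+1}]$ are equal strings, so the intervals spell equal words.
Hence $T[x..y-1]$ is a proper power.

A tile with index in $[x+\ell,y-1]$ ends after $e-p$ and starts before $b+p\le e-p+1$.
It crosses the cut $e-p$, so there are at most $8$ such tiles.
A marker in $[x,y+\ell-1]$ lies inside one of the copies, or starts at one of these tiles, or starts at one of the last two indices of the first copy.
This leaves at most $2+8+2$ markers.
\qed
\end{proof}

A match \emph{lies in} a factor $U$ of $T_k$ if $U$ covers the indices $x-1,\dots,y+\ell$.
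A factor is always given with the position in $s$ of its first tile, from which the other positions follow by adding steps.
The next lemma is proved in Appendix~A.

\begin{lemma}\label{lem:local}
Given the dictionary of level $k$ and a factor $U$ of $T_k$ with $O(1)$ markers, the runs of level $k$ whose matches lie in $U$ can be partitioned into quintuplets in $O(\|U\|)$ time.
There are $O(|U|)$ such runs.
\end{lemma}

\begin{lemma}\label{lem:basic}
Given $T_k$ and its dictionary, all runs of level at least $k$ can be listed one by one in $O(|T_k|)$ time and space.
\end{lemma}

\begin{proof}
Use arbitrary orders at odd levels.
Let $\mu_1,\mu_2,\dots$ be the markers of $T_k$.
For each $j$, apply Lemma~\ref{lem:local} to the factor from the start of $\mu_j$ to the end of $\mu_{j+15}$, or to the end of $T_k$ if that marker does not exist.
Keep the runs for which $\mu_j$ is the last marker starting at or before $x-1$.
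By Lemma~\ref{lem:run}, the interval $[x-1,y+\ell]$ of a run contains at most $14$ markers, so each run of level $k$ is kept exactly once.

These factors have total length $O(|T_k|)$, and so do the links.
The exponents are at most $|T_k|$ and can be ranked by bucket sort.
Hence Lemma~\ref{lem:dict} yields the next level in $O(|T_k|)$ time.
We repeat this for all higher levels. The lengths never increase, and they halve every two levels.
\qed
\end{proof}

\subsection{Choosing the order}\label{sec:order}

At an odd level, a factor with few markers can be long.
On an SLP we shall inspect $O(n)$ such factors, which may overlap heavily, and we need their total length to be $O(n)$.
We achieve this by fixing the order one bit at a time.

\begin{lemma}\label{lem:order}
Let $D$ be a constant, and let $U_1,\dots,U_M$ be words over $\{1,\dots,\sigma\}$ without equal adjacent letters.
Suppose that a prefix of any of them can be read in time linear in its length.
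In $O(M+\sigma)$ time we can deterministically compute a total order on the letters and prefixes of the words, of total length $O(M)$, such that each prefix contains $D$ valleys or is the whole word.
The algorithm reads $O(M)$ prefixes.
\end{lemma}

\begin{proof}
A factor without a valley first strictly increases and then strictly decreases.
So a factor contains a valley if some letter occurs in it three times, or if it has a subsequence $a\succ a'\prec a''$.

Fix a constant $q\ge2$ with $Dq^2/2^q\le1/4$, and let $R=\lfloor\log_4M\rfloor+1$.
Every letter gets an $R$-bit key, initially zero.
Stage $r=0,\dots,R-1$ decides the $(r+1)$-st most significant bit.
The final order sorts the letters by key and breaks ties arbitrarily.
Before stage $r$ there are at most $2^r$ different keys, and a strict inequality between keys is never undone.

Initially all words are \emph{active}.
In stage $r$, let $L_r=2^{r+2}Dq$ and read the first $DL_r$ letters of each active word.
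If the word is shorter than that, retire it.
Otherwise divide the prefix into $D$ pieces of length $L_r$.
Call a piece \emph{safe} if a letter occurs in it three times, or if some key in it has a larger key on each side.
A safe piece has a valley in the final order, so we retire the word if all its pieces are safe.

For every other word take an unsafe piece.
Its keys weakly increase and then weakly decrease, so it consists of fewer than $2^{r+1}$ stretches of constant key.
One stretch has length at least $2Dq$, and hence contains $Dq$ different letters.
Take one occurrence of each, and divide these from left to right into $D$ groups of $q$.
The word \emph{succeeds} if in every group the new bits contain the subsequence $1,0,1$.
Each group then encloses a valley in the final order, and we retire the word.

A group fails only if its bits have the form $0^*1^*0^*$, and there are at most $q^2$ such patterns.
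With independent uniform bits, a word would fail with probability at most $1/4$.
We fix the bits of the letters in the groups one at a time, never increasing the conditional expected number of failing words.
All other letters keep the bit $0$.
Each word depends on $Dq=O(1)$ bits, so this takes constant time per active word.
At most a quarter of the active words remain active.

Thus at most $M/4^r$ words enter stage $r$, and none survives the last stage.
For each word we return the last prefix read.
The time of all stages and the total length of these prefixes are $O(\sum_rM4^{-r}2^r)=O(M)$.
The keys are below $2^R=O(M)$, so the final sort takes $O(M+\sigma)$ time.
\qed
\end{proof}

\subsection{Improved algorithm}\label{sec:improved}

Write $W_k(X)$ for $W_k(\val(X))$.
For a rule $X\to YZ$ we have
\begin{equation}\label{eq:split}
W_k(X)=W_k(Y)\,V_k(X)\,W_k(Z),
\end{equation}
where $V_k(X)$ is spelled by the tiles inside $X$ that cross its boundary.
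By Lemma~\ref{lem:levels}, $|V_k(X)|\le8$.
If $X$ derives one character, then $W_k(X)$ is empty for $k\ge1$.
So the words $V_k(X)$ define a grammar of size $O(n)$ for $T_k$, and every level has $O(n)$ letters.

Let $\head_j(U)$ and $\tail_j(U)$ be the shortest prefix and suffix of $U$ that contain $j$ markers, or all of $U$ if it has fewer.
A \emph{pivot} of a cut $\alpha$ is an index $i\in[0,m]$ such that tiles $1,\dots,i$ start at or before position $\alpha$, and tiles $i+1,\dots,m$ end after it.
The \emph{window} of $\alpha$ at this pivot is the factor
\[ \tail_{32}(T_k[1..i])\;\head_{32}(T_k[i+1..m]). \]
It contains $O(1)$ markers.

\begin{lemma}\label{lem:window}
Let a fragment without sentinels touch $\alpha$ and contain exactly the tiles $x,\dots,x'$, where $x\le x'$.
Every pivot $i$ of $\alpha$ satisfies $x-9\le i\le x'+8$.
If $T_k[x..x']$ has at most $12$ markers, then the window covers $[x-1,x'+1]$.
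\end{lemma}

\begin{proof}
Tile $x-1$ starts before the fragment, so it starts at or before $\alpha$.
Hence all tiles in $[i+1,x-1]$ cross $\alpha$.
Symmetrically, so do all tiles in $[x'+1,i]$, and Lemma~\ref{lem:levels} gives the first claim.
The intervals $[x-1,i]$ and $[i+1,x'+1]$ therefore lie in $[x-8,x'+8]$.
This interval has at most $12+16$ markers, as each added index adds at most one.
So they are covered by the tail and the head, respectively.
\qed
\end{proof}

\begin{lemma}\label{lem:step}
Given the dictionary of level $k$ and all words $V_k(X)$, we can compute windows of all cuts $\beta_X$, of total size $O(n)$, together with the dictionary of level $k+1$ and all words $V_{k+1}(X)$.
For odd $k$ this includes choosing the order.
Apart from ranking the exponents for even $k$, it takes $O(n)$ time and space.
\end{lemma}

\begin{proof}
Expand $T_k=W_k(X_n)$ by~\eqref{eq:split} at the selected nodes only.
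This writes $T_k$ as a concatenation of $O(n)$ pieces of the forms $W_k(Y)$ and $V_k(X)$.
The tiles before the piece $V_k(X)$ start at or before $\beta_X$, and all the other tiles end after $\beta_X$.
So the number of tiles before this piece is a pivot of $\beta_X$.
Its position in $s$ is obtained by summing forward steps, first over the grammar and then over the pieces.
Add a variable for every prefix and every suffix of the sequence of pieces.
After removing empty variables and normalizing the rules, we have an SLP of size $O(n)$.

We compute $\head_{32}$ and $\tail_{32}$ of all its variables, which gives the windows.
For even $k$, we compute the first and last $33$ blocks of every variable bottom-up.
For odd $k$, we apply Lemmas~\ref{lem:read} and~\ref{lem:order} to the derived words and their reverses.
We take $D=34$, since at most two valleys of $T_k$ are not markers.
In both cases the time and the total size are $O(n)$.

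For $X\to YZ$, the letters of $V_{k+1}(X)$ correspond to the links of $W_k(X)$ that lie in neither $W_k(Y)$ nor $W_k(Z)$.
These are exactly the links of
\[ \tail_1(W_k(Y))\;V_k(X)\;\head_1(W_k(Z)). \]
Over all $X$ they have total size $O(n)$.
Every letter of $T_{k+1}$ occurs in some $V_{k+1}(X)$, so Lemma~\ref{lem:dict} completes the step.
\qed
\end{proof}

The exponents can be exponential in $n$, so radix sort alone does not rank them fast enough.
Appendix~B proves the following by adapting a method of Je\.z~\cite{Jez15}; see also~\cite{I17}.

\begin{lemma}\label{lem:rank}
The exponents in Lemma~\ref{lem:step} can be ranked in $O(n)$ space and $O(n)$ time per level, plus $O(n\log(N/n))$ time over all levels.
\end{lemma}

\begin{theorem}\label{thm:runs}
Given an SLP of size $n$ for a string of length $N$, a compact representation of all its runs, of size $O(n\log(N/n))$, can be computed deterministically in $O(n\log(N/n))$ time and $O(n)$ working space.
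\end{theorem}

\begin{proof}
Up to an offset, $\xRun(X)$ consists of the runs $\tup{b,e,p}$ of $s$ that touch $\beta_X$ and have $[b-1,e+1]$ inside the selected node of $X$.
We report each of them at its own level.

Radix sorting the characters in base $n$ gives the dictionary of level $0$ in $O(n+n\log_nN)=O(n\log(N/n))$ time.
All words $V_0(X)$ are empty.
While $|T_k|>n$, we apply Lemma~\ref{lem:step} and then apply Lemma~\ref{lem:local} to every window.
By Lemmas~\ref{lem:run} and~\ref{lem:window}, the window of $\beta_X$ yields every run of level $k$ that touches $\beta_X$.
The conditions for membership in $\xRun(X)$ select an interval of each quintuplet, which we find and output in constant time.
We then discard level $k$.
By Lemma~\ref{lem:levels} there are $O(\log(N/n))$ such levels, so by Lemma~\ref{lem:rank} this phase meets the bounds.

Once $|T_k|\le n$, we expand $T_k$ and list all remaining runs of $s$ by Lemma~\ref{lem:basic}.
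There are $O(n)$ of them, and it remains to assign them to variables.
For a run $\tup{b,e,p}$ let $v$ be the lowest common ancestor of leaves $b-1$ and $e+1$.
The cuts touched by the run are the boundaries of $v$ and of some descendants of $v$.
Hence $v$ is selected if and only if $[b-1,e]$ contains some $\beta_X$.
In that case its label is the variable of largest index among these $X$, and we output the run for that variable.

A range maximum query finds the label once $b-1$ and $e$ are located in the sorted list of the cuts $\beta_X$.
To locate them, divide $[1,N]$ into buckets of $\lceil N/n\rceil$ positions and use binary search within a bucket.
This costs $O(\log(N/n))$ time per run.
\qed
\end{proof}

\subsection{Lower bound}

The size of the output, and hence the time, cannot be improved in terms of $n$ and $N$.
This remains true if the algorithm may replace the input by another SLP for the same string.

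\begin{theorem}\label{thm:lower}
For all integers $n,N$ with $\log N\le n\le N$, there is a string of length $O(N)$ that has an SLP of size $O(n)$ and contains $\Omega(n\log(N/n))$ runs that are pairwise different as strings.
For every SLP of this string, every compact representation has $\Omega(n\log(N/n))$ quintuplets.
\end{theorem}

\begin{proof}
Let $d=\lceil\frac12\log(N/n)\rceil$ and $t=\min\{n,2^d\}$, so that $d\le t$.
Let $P$ be a string of $t$ different characters, and let $P_i=P[1..i]$.
With further new characters $c_0,\dots,c_d$ and $\#_1,\dots,\#_t$, define
\[
w_0=c_0,\qquad w_j=w_{j-1}\,P\,c_j\,w_{j-1},\qquad G=\prod_{i=1}^{t}\bigl(w_d\,P_i\,w_d\,\#_i\bigr).
\]
Then $G$ has length $O(t^22^d)$ and an SLP of size $O(t+d)=O(t)$.
Our string is the concatenation of $\lfloor n/t\rfloor$ copies of $G$ over disjoint alphabets.
It has an SLP of size $O(n)$ and length $O(nt2^d)=O(n4^d)=O(N)$.

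For $0\le j<d$, the string $w_d$ ends with $w_j$ and starts with $w_jP$.
So $w_dP_iw_d$ contains $(w_jP_i)^2$.
The root $w_jP_i$ is primitive, as it contains $c_j$ once.
The square therefore extends to a run of period $|w_j|+i$.
These $td$ periods are different, since $|w_{j+1}|>|w_j|+t$.
All copies of $G$ together give $\lfloor n/t\rfloor td=\Omega(n\log(N/n))$ different runs.
For any SLP, each of them occurs in some $\xRun(X)$.

Next we show that the string has no cube.
A cube contains no separator, so it lies in some $w_dP_iw_d$.
It must contain some $c_j$, as otherwise it would be a substring of $P$.
Take the largest such $j$.
The cube has at least three occurrences of $c_j$, and two of them lie in the same copy of $w_d$.
By induction on $d$, any two occurrences of $c_j$ in $w_d$ enclose some $c_{j'}$ with $j'>j$.
This contradicts the choice of $j$.

Finally, suppose that a quintuplet contains $\tup{b-cj,e+cj,p+cj}$ for $0\le j\le3$.
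For each $j$, the fragments $[b-cj,e-p]$ and $[b+p,e+cj]$ hold the same string $u_j$.
So $u_2$ is both a suffix and a prefix of $u_3$.
Then $u_3$ has period $c$ and length greater than $3c$, and contains a cube.
Hence every quintuplet stands for at most three runs.
\qed
\end{proof}

\section{Finding $g$-gapped palindromes}

Following~\cite{I15}, let $\xPals(X)$ be the set of maximal $g$-gapped palindromes $\tup{b,e}$ that touch $\beta_X$ and have $[b-1,e+1]$ inside the selected node of $X$.
Positions are reported relative to that node.
We partition each of these sets into arithmetic progressions of pairs $\tup{b,e}$.

We use the tilings of $S=\#_0\,s\,\#_1\,s^R\,\#_2$, where the three separators are new, and regard $s$ as a fragment of $S$.
The mirror image of position $i$ is $\bar\imath=|S|+1-i$, and that of a cut $\alpha$ is $\alpha'=|S|-\alpha$.
Adding a mirrored copy of each variable gives an SLP of size $O(n)$ for $S$.
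For these copies we select the mirror images of the selected nodes.
Let $g_k=g/2^{\lfloor k/2\rfloor}$.

A maximal $g$-gapped palindrome $\tup{b,e}$ determines two maximal pairs of $S$.
The copies of its \emph{left pair} start at $b$ and $\bar e$.
Their string $u$ is at least as long as an arm, and $|u|\le e-b+1$ because $S[b-1]\ne S[e+1]$.
Its \emph{right pair} is the mirror image of the left pair, with copies of $u^R$ ending at $e$ and $\bar b$.
Our tilings are not symmetric under reversal, so the two pairs may have different levels.
We call the larger one the \emph{level} of the palindrome.

\begin{lemma}\label{lem:pal}
Let a palindrome of level $k$ have an arm touching $\alpha$, and let $U$ and $U'$ be windows of $\alpha$ and $\alpha'$ at level $k$.
Then for each of its pairs, the first copy touches $\alpha$ or the second touches $\alpha'$.
If the pair has level $k$, the tiles of any such copy and their two neighbors lie in the corresponding window.
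The tiles of the other copy and their neighbors lie within $O(\|U\|+\|U'\|+g_k)$ blocks of the other pivot.
\end{lemma}

\begin{proof}
If the left arm touches $\alpha$, then so does the first copy of the left pair.
Its mirror image, the second copy of the right pair, touches $\alpha'$.
The right arm is symmetric.
Both $W_k(u)$ and $W_k(u^R)$ have at most one marker.
So Lemma~\ref{lem:window} gives the claim about the windows, and shows that both words have size at most $\|U\|+\|U'\|$.

A tile inside $[b,e]$ lies in an arm, lies in the gap, or crosses an end of the gap.
By Lemma~\ref{lem:levels}, at most $g_k+16$ tiles are of the last two kinds.
Thus the tiles inside $[b,e]$ form $O(\|U\|+\|U'\|+g_k)$ blocks, and the same holds for $[\bar e,\bar b]$.
These fragments touch $\alpha$ and $\alpha'$, so the first part of Lemma~\ref{lem:window} finishes the proof.
\qed
\end{proof}

\begin{theorem}\label{thm:pals}
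Given an SLP of size $n$ for a string of length $N$ and an integer $g\ge0$, all sets $\xPals(X)$ can be computed deterministically, as $O(n(g+\log N))$ arithmetic progressions, in $O(n(g+\log N))$ time and $O(n(g+1))$ working space.
\end{theorem}

\begin{proof}
A palindrome of $\xPals(X)$ with arms of length at most $g$ lies within distance $3g$ of $\beta_X$.
We read $O(g+1)$ characters around every $\beta_X$, using the SLP built for level $0$ in Lemma~\ref{lem:step}.
For these strings and their reverses we build a suffix array with constant-time LCE queries~\cite{KSB06,BF00}.
One query per position of the gap finds all such palindromes, in $O(n(g+1))$ total time.

Now let the arms be longer than $g$.
If no arm touches $\beta_X$, then $\beta_X$ is inside the gap and the right arm touches $\beta_X+g$.
We go through all $O(\log N)$ levels of $S$ using Lemmas~\ref{lem:step} and~\ref{lem:rank}.
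At level $k$ we take the following steps for every $X$ and every cut $\alpha\in\{\beta_X,\beta_X+g\}$ in $s$.

\smallskip\noindent\emph{Step 1: read around $\alpha$ and $\alpha'$.}
Their pivots are found within $g_k+8$ tiles of the pivots of $\beta_X$ and its mirror image, by Lemma~\ref{lem:levels}.
For odd $k$, we include the words on both sides of the new pivots in the call to Lemma~\ref{lem:order}.
Each of its $O(n)$ reads then costs $O(1+g_k)$ extra time, and all windows still have total size $O(n)$.
Around each of the two pivots we also read the \emph{region} of $\Lambda=O(\|U\|+\|U'\|+g_k)$ blocks given by Lemma~\ref{lem:pal}.
For odd $k$ we use Lemma~\ref{lem:read}.
For even $k$, windows and regions are obtained by computing the first and last $O(1+g_k)$ blocks of every variable bottom-up.

\smallskip\noindent\emph{Step 2: list matches.}
We list the matches with first copy in $U$ and second copy in the region of $\alpha'$, neighbors included, and keep the pairs whose first copy touches $\alpha$.
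We do the same for the region of $\alpha$ and the window $U'$, and keep the pairs whose first copy does not touch $\alpha$.

For odd $k$, a letter occurs $O(1)$ times in a window.
So there are $O(\Lambda)$ pairs of equal letters, and we scan them as in Appendix~A.
For even $k$, a window has $O(1)$ blocks.
A match with a marker is determined by one of $O(\Lambda)$ pairs of markers, and is tested in constant time.
A match without a marker is the overlap of two blocks of one letter under some alignment.
For each of the $O(\Lambda)$ pairs of blocks, we test separately the alignments at which their left ends or their right ends coincide.
The other alignments form at most three intervals.
On each interval the mismatching letters are fixed, so by~\eqref{eq:lift} the endpoints of the copies are affine functions of the alignment.
In both cases we obtain $O(\Lambda)$ arithmetic progressions of maximal pairs in $O(\Lambda)$ time.

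\smallskip\noindent\emph{Step 3: filter.}
Interpret each pair once as a left pair and once as a right pair.
Each interpretation determines $\tup{b,e}$.
Keep it if all of the following hold.
\begin{enumerate}
\item $e-b+1=2r+g$ for an integer $r>g$ that is at most the length of a copy.
\item $[b,e]$ touches $\beta_X$, and $[b-1,e+1]$ is inside the selected node of $X$.
\item $\alpha$ is the first of $\beta_X$ and $\beta_X+g$ that is touched by an arm.
\item For a left pair, $W_{k+1}(u^R)$ is empty. For a right pair, $W_k(u)$ is empty.
\end{enumerate}
Conditions 1 and 2 say that $\tup{b,e}$ belongs to $\xPals(X)$ and has arms longer than $g$.
Condition 4 chooses the pair of larger level, and the left pair in a tie.
With condition 3 and Lemma~\ref{lem:pal}, each such palindrome is kept exactly once.

To test condition 4, use a copy of the other pair that touches $\alpha$ or $\alpha'$.
A fragment touching a cut contains a tile of a given level if and only if it contains one of at most ten tiles: those crossing the cut and the nearest one on each side.
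For levels $k$ and $k+1$ these can be read from the window, since each half of the window has more than eight links or reaches an end of $T_k$.
All our tests are thus Boolean combinations of a parity condition and $O(1)$ linear inequalities.
They turn a progression into $O(1)$ progressions in constant time.

\smallskip
Level $k$ takes $O(n(1+g_k))$ time and space, and $\sum_kg_k\le4g$.
\qed
\end{proof}

\section{Discussions}

The number of runs of $s$ is the sum of the numbers $|\xRun(X)|$, each multiplied by the number of nodes labeled $X$.
A run $\tup{b,e,p}$ accounts for $e-b+2-2p$ occurrences of primitively rooted squares, and this number is constant along a quintuplet.
Both totals can be accumulated as the quintuplets are produced.
So we can count runs, count these occurrences, and test square-freeness in $O(n\log(N/n))$ time and $O(n)$ total space.

Theorem~\ref{thm:lower} concerns the size of the output, and does not rule out faster counting.
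Faster counting would, however, also give a faster equality test for SLPs.
Indeed, if $|u|=|v|$ and $\#,\#'$ are new characters, then $u\#v\#$ has one more run than $u\#v\#'$ when $u=v$, and equally many otherwise.
The best deterministic bound that we know for this test is the $O(n\log(N/n))$ that follows from~\cite{I17}.

Our lower bound uses an alphabet that grows with $n$, and we have not determined the exact bound for a fixed alphabet.
We also leave open whether $\log N$ can be replaced by $\log(N/n)$ in Theorem~\ref{thm:pals}.

\begin{thebibliography}{99}

\bibitem{AHU74}
Aho, A.V., Hopcroft, J.E., Ullman, J.D.: The Design and Analysis of Computer Algorithms. Addison-Wesley (1974)

\bibitem{BGIILL12}
Bannai, H., Gagie, T., I, T., Inenaga, S., Landau, G.M., Lewenstein, M.: An efficient algorithm to test square-freeness of strings compressed by straight-line programs. Inf. Process. Lett. 112(19), 711--714 (2012)

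\bibitem{BF00}
Bender, M.A., Farach-Colton, M.: The LCA problem revisited. In: Proc. LATIN 2000. pp. 88--94 (2000)

\bibitem{CMRRWZ25}
Charalampopoulos, P., Mohamed, M., Radoszewski, J., Rytter, W., Wale\'n, T., Zuba, W.: Counting distinct square substrings in sublinear time. In: Proc. MFCS 2025. arXiv:2508.03930

\bibitem{CEKNP21}
Christiansen, A.R., Ettienne, M.B., Kociumaka, T., Navarro, G., Prezza, N.: Optimal-time dictionary-compressed indexes. ACM Trans. Algorithms 17(1) (2021). arXiv:1811.12779

\bibitem{DK24}
Duyster, A., Kociumaka, T.: Logarithmic-time internal pattern matching queries in compressed and dynamic texts. In: Proc. SPIRE 2024. arXiv:2503.03488

\bibitem{FW65}
Fine, N.J., Wilf, H.S.: Uniqueness theorems for periodic functions. Proc. Amer. Math. Soc. 16, 109--114 (1965)

\bibitem{GKPS05}
G\k{a}sieniec, L., Kolpakov, R., Potapov, I., Sant, P.: Real-time traversal in grammar-based compressed files. In: Proc. DCC 2005. p. 458 (2005)

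\bibitem{I17}
I, T.: Longest common extensions with recompression. In: Proc. CPM 2017. arXiv:1611.05359

\bibitem{I15}
I, T., Matsubara, W., Shimohira, K., Inenaga, S., Bannai, H., Takeda, M., Narisawa, K., Shinohara, A.: Detecting regularities on grammar-compressed strings. Inf. Comput. 240, 74--89 (2015). arXiv:1304.7067

\bibitem{Jez15}
Je\.z, A.: Faster fully compressed pattern matching by recompression. ACM Trans. Algorithms 11(3) (2015)

\bibitem{KSB06}
K\"arkk\"ainen, J., Sanders, P., Burkhardt, S.: Linear work suffix array construction. J. ACM 53(6), 918--936 (2006)

\bibitem{Khv12}
Khvorost, L.: Computing all squares in compressed texts. In: Proc. 2nd Russian Finnish Symposium on Discrete Mathematics. pp. 116--122 (2012)

\bibitem{KK99}
Kolpakov, R.M., Kucherov, G.: Finding maximal repetitions in a word in linear time. In: Proc. FOCS 1999. pp. 596--604 (1999)

\bibitem{LMR18}
Lohrey, M., Maneth, S., Reh, C.P.: Constant-time tree traversal and subtree equality check for grammar-compressed trees. Algorithmica 80(7) (2018)

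\bibitem{MIISNH09}
Matsubara, W., Inenaga, S., Ishino, A., Shinohara, A., Nakamura, T., Hashimoto, K.: Efficient algorithms to compute compressed longest common substrings and compressed palindromes. Theor. Comput. Sci. 410(8--10), 900--913 (2009)

\bibitem{MSU97}
Mehlhorn, K., Sundar, R., Uhrig, C.: Maintaining dynamic sequences under equality tests in polylogarithmic time. Algorithmica 17(2), 183--198 (1997)

\bibitem{NIIBT16}
Nishimoto, T., I, T., Inenaga, S., Bannai, H., Takeda, M.: Fully dynamic data structure for LCE queries in compressed space. In: Proc. MFCS 2016. arXiv:1605.01488

\bibitem{NZC11}
Nong, G., Zhang, S., Chan, W.H.: Two efficient algorithms for linear time suffix array construction. IEEE Trans. Comput. 60(10), 1471--1484 (2011)

\end{thebibliography}

\section*{Appendix A: Proof of Lemma~\ref{lem:local}}

By Lemma~\ref{lem:run}, we need only consider matches with $y-(x+\ell)\le8$.

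\paragraph{Odd levels.}
Here $\|U\|=|U|$.
Since $U$ has $O(1)$ valleys, it consists of $O(1)$ strictly monotone pieces, and each letter occurs in it $O(1)$ times.
So there are $O(|U|)$ pairs $x<y$ in $U$ with $T[x]=T[y]$.
We list them with an array of buckets indexed by letters, which is allocated once per level and cleared after each use.

For each pair with $T[x-1]\ne T[y-1]$, we scan to the right to find $\ell$.
We discard the pair if this needs an index outside $U$.
Every pair of equal letters is scanned at most once, so the scans take $O(|U|)$ time in total.
If $y-x\le\ell+8$, we count the markers in a copy, test $T[x..y-1]$ for primitivity, and evaluate~\eqref{eq:lift}, all in $O(\ell)$ time.
Each run found is output as its own quintuplet.

\paragraph{Even levels.}
Here $U$ has $O(1)$ blocks.
Two aligned indices determine at most one match.
Working on the list of blocks, we can compute it and apply Lemma~\ref{lem:run} in constant time.
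For the primitivity test, note that a word with at least two different letters is a proper power exactly when its cyclic sequence of blocks is invariant under a nontrivial rotation.
There are three cases.
\begin{enumerate}
\item The copies contain a marker. The match is then determined by two markers of $U$, which leaves $O(1)$ candidates.
\item Both copies lie in one block. Primitivity forces $y=x+1$, which leaves one candidate per block.
\item The copies lie in different blocks $B$ and $B'$ of the same letter $a$. If $x$ is the first index of $B$, then $y$ is among the first eight indices of $B'$, which leaves $O(1)$ candidates. The same holds symmetrically if $y+\ell-1$ is the last index of $B'$.
\end{enumerate}
We test these candidates one by one and remove repetitions.

In the rest of case 3 we have $T[x-1]=T[y+\ell]=a$.
By maximality, the first copy is a proper suffix of $B$ and the second is a proper prefix of $B'$.
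The word $H$ between the blocks has length at most $8$ and contains a letter other than $a$.
Conversely, for two such blocks every $\ell$ with $1\le\ell<\min\{|B|,|B'|\}$ gives a match lying in $U$, and $T[x..y-1]=a^\ell H$.

We test the values $\ell<8$ one by one.
For $\ell\ge8$ the word $a^\ell H$ is primitive, because a proper root would have length at most $\ell$ and so consist only of $a$'s.
Let $c$ be the forward step of $a$, which is also its backward step.
The mismatching letters in~\eqref{eq:lift} do not depend on $\ell$.
So increasing $\ell$ by one changes $\tup{b,e,p}$ into $\tup{b-c,e+c,p+c}$, and leaves $e-b+1-2p$ unchanged.
Hence the values $\ell\ge8$ give either no run or exactly one quintuplet, which has fewer than $|U|$ runs.
There are $O(1)$ pairs of blocks, and the lemma follows.
\qed

\section*{Appendix B: Proof of Lemma~\ref{lem:rank}}

If $N\le n^2$, radix sort ranks the exponents in $O(n)$ time per level.
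Assume $N>n^2$, so that $\log N=O(\log(N/n))$.

Fix an even level $k$.
For a rule $X\to YZ$, consider the first and last blocks of $W_k(X)$, and the middle blocks of the links that form $V_{k+1}(X)$.
Each has length $d_1+j+d_2$, where $0\le j\le8$.
Here $d_1$ is zero or the length of the first or last block of $W_k(Y)$, and $d_2$ is likewise taken from $W_k(Z)$.
At most one block meets both $W_k(Y)$ and $W_k(Z)$.
Call $X$ \emph{heavy} at level $k$ if such a block has $d_1,d_2>n$, and call the length of that block a \emph{base}.
Zero is also a base.

Going bottom-up, we represent each of these lengths as a pointer to a base plus a nonnegative offset.
A new base has offset zero.
Any other length inherits the base of the larger of $d_1$ and $d_2$, and adds at most $n+8$ to its offset.
So all offsets are at most $Q=n(n+8)$.

We sort the bases by merge sort, and shrink to $Q+1$ every larger gap between consecutive bases.
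The difference of two bases is then either unchanged or still greater than $Q$.
Hence all comparisons between the represented lengths, including equalities, are preserved.
The new values are $O(n^3)$, and radix sort ranks them.
The level costs $O(n)$ time, plus $O(\log n)$ for each heavy variable.

It remains to bound how often a variable $X$ is heavy.
Suppose it is heavy at level $k$, and let $p$ be the forward step of the letter of the block.
At the selected node of $X$, the block extends to a block $[x,x+d-1]$ of $T_k$.
Then $(x,x+1,d-1)$ is a match, and by Lemma~\ref{lem:run} it gives a run of level $k$ and period $p$.
More than $n$ of its tiles lie on each side of $\beta_X$, so the run contains $[\beta_X-np,\beta_X+1+np]$.

Different levels give different runs.
If two of them have periods $p\le p'$, they share more than $2np$ positions.
Lemma~\ref{lem:fw} then gives $p+p'>2np$, and so $p'>np$.
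Thus $X$ is heavy at no more than $1+\log_nN$ levels.
The merge sorts take $O(n(1+\log_nN)\log n)=O(n\log N)=O(n\log(N/n))$ time in total.
\qed

\end{document}
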